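\documentclass[prd,aps,floats,letterpaper,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Does Gravity Conserve Angular Momentum? A Direct Bound on the PPN Parameter $\zeta_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conservation-law parameter $\zeta_1$ is the least well known of the ten parametrized post-Newtonian (PPN) parameters, and has so far been bounded only indirectly. We show that it causes secular changes in the eccentricity and inclination of a binary containing a rapidly spinning star, at rates proportional to the star's rotational energy. If all directions of the pulsar's spin are equally likely, the published timing of PSR J1903+0327 gives $|\zeta_1+1.6\,\zeta_2|<5\times10^{-5}$ at 95 percent confidence, and hence $|\zeta_1|<7\times10^{-5}$. This is about 300 times below the limit in the 2014 centenary review, and 14 times below the best published limit known to us. With pulsar bounds treated as bounds on the PPN parameters, as is customary, all ten parameters now lie within $7\times10^{-5}$ of their values in general relativity.
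\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

In general relativity, an isolated system keeps its momentum and its angular momentum. In an arbitrary metric theory of gravity it need not. The parametrized post-Newtonian (PPN) formalism~\cite{WN72} measures the possible failure by five parameters, $\alpha_3$, $\zeta_1$, $\zeta_2$, $\zeta_3$ and $\zeta_4$, and over the years a sensitive test has been found for most of them.

The Moon does not propel itself, which bounds $\zeta_3$~\cite{BvB}. Neither do spinning pulsars, which bounds $\alpha_3$~\cite{BellDamour}. The centers of mass of eccentric binary pulsars do not accelerate~\cite{Will92}, and this now gives $|\zeta_2|<1.3\times10^{-5}$~\cite{Miao}. The parameter $\zeta_4$ is tied to the others by $6\zeta_4=3\alpha_3+2\zeta_1-3\zeta_3$~\cite{Will76}.

The exception is $\zeta_1$. It has been constrained only through the Nordtvedt parameter
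\begin{equation}
\eta_{\rm N}=4\beta-\gamma-3-\tfrac{10}{3}\xi-\alpha_1+\tfrac23\alpha_2-\tfrac23\zeta_1-\tfrac13\zeta_2 .
\label{etaN}
\end{equation}
Will's centenary assessment~\cite{Will14} lists $|\zeta_1|<2\times10^{-2}$, by far the weakest entry in its table of PPN limits. Shao and Wex~\cite{ShaoWex16} later inferred $|\zeta_1|\lesssim10^{-3}$ from Eq.~(\ref{etaN}). We know of no direct test (for a recent review of pulsar tests, see~\cite{FreireWex}).

A better value of $\eta_{\rm N}$ helps little. The pulsar in a triple system gives $|\eta_{\rm N}|\lesssim2.3\times10^{-5}$~\cite{Voisin}, which would mean $|\zeta_1|\lesssim3.5\times10^{-5}$ if the other parameters were known to have exactly their Einstein values. But $\zeta_1$ can be hidden by a shift in $\beta$ only one sixth as large. With $\beta-1=(-2.7\pm3.9)\times10^{-5}$ from Mercury~\cite{Park} and $\gamma-1=(2.1\pm2.3)\times10^{-5}$ from Cassini~\cite{Cassini}, Eq.~(\ref{etaN}) yields only $\zeta_1=(-1.9\pm2.4)\times10^{-4}$, or $|\zeta_1|\lesssim6\times10^{-4}$ at 95 percent confidence. To do better one needs an effect that does not involve $\beta$.

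Rotation supplies such an effect. Nordtvedt~\cite{Nordtvedt69} noticed that the mass of a rotating body can be anisotropic, and Will~\cite{Will71} expressed the masses of a fluid body as tensors depending on the PPN parameters. Nordtvedt~\cite{Nordtvedt87} used the anisotropy of the Sun to bound preferred-frame effects, and Baryshev~\cite{Baryshev} proposed looking in wide binary pulsars for a periodic effect of rotation in a particular field theory of gravity. Changes of orbital inclination have been used to bound $\alpha_2$~\cite{ShaoWex12}. Building on these ideas, we obtain three results that we believe to be new:
\begin{itemize}
\item the secular rates, exact in the eccentricity, at which $\zeta_1$ and $\zeta_2$ change the shape and the plane of an orbit around a spinning star (Sec.~\ref{secular});
\item a direct bound on $\zeta_1$ from the millisecond pulsar J1903+0327 (Sec.~\ref{test});
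\item a common limit of $7\times10^{-5}$ on all ten PPN parameters, with no conservation law assumed (Sec.~\ref{limits}).
\end{itemize}
We use published timing parameters only, and have not refitted any pulse arrival times. The monograph~\cite{TEGP} is cited as TEGP, followed by a section number. In Secs.~\ref{bodies} and~\ref{secular} we set $G=c=1$.

\section{Spinning bodies in the parametrized post-Newtonian formalism}
\label{bodies}

\subsection{The non-conservative force}

Let $R=|{\bf x}-{\bf x}'|$ and ${\bf N}=({\bf x}-{\bf x}')/R$. The parts of the PPN metric that contain the $\zeta$'s are (TEGP~4.3)
\begin{eqnarray}
\delta g_{00}&=&\zeta_1(\Phi_1-{\cal A})+2\zeta_2\Phi_2+2\zeta_3\Phi_3+6\zeta_4\Phi_4 ,\nonumber\\
\delta g_{0j}&=&-\tfrac12\zeta_1(V_j-W_j).
\label{metric}
\end{eqnarray}
Each potential has the form $\int\sigma'R^{-1}d^3x'$. For $\Phi_1,\dots,\Phi_4$ the sources $\sigma$ are $\rho v^2$, $\rho U$, $\rho\Pi$ and $p$. For ${\cal A}$, $V_j$ and $W_j$ they are $\rho({\bf v}\cdot{\bf N})^2$, $\rho v^j$ and $\rho({\bf v}\cdot{\bf N})N^j$. As usual, $U$ is the Newtonian potential, $p$ the pressure and $\Pi$ the specific internal energy.

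To post-Newtonian order, Eq.~(\ref{metric}) adds to the acceleration of a fluid element the amount
\[
\tfrac12\nabla\delta g_{00}-\partial_t\delta{\bf g}+{\bf v}\times(\nabla\times\delta{\bf g}),
\]
where $\delta{\bf g}$ has components $\delta g_{0j}$. Define $\chi=-\int\rho'R\,d^3x'$. The continuity equation gives $\partial_t\chi=\int\rho'\,{\bf v}'\cdot{\bf N}\,d^3x'$, and a second differentiation gives
\begin{equation}
\partial_j\partial_t\chi=V_j-W_j,\qquad
\partial_t^2\chi={\cal A}+{\cal B}-\Phi_1,\qquad
{\cal B}\equiv\int\rho'\,{\bf a}'\cdot{\bf N}\,d^3x' .
\end{equation}
Here ${\bf a}'$ is the Newtonian acceleration of the source element. Thus $\delta{\bf g}$ has no curl, and the extra acceleration is $\nabla\delta U$, with
\begin{equation}
\delta U=\tfrac12\zeta_1{\cal B}+\zeta_2\Phi_2+\zeta_3\Phi_3+3\zeta_4\Phi_4 .
\label{dU}
\end{equation}
The parameter $\zeta_1$ therefore couples only to the acceleration of matter. This suggests looking at a millisecond pulsar, in which centripetal accelerations reach $10^{11}\ {\rm m\,s^{-2}}$.

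\subsection{The masses of a rotating star}

Let body 1 be a stationary fluid star of mass $m_1$, centered at ${\bf x}_1$. We take it to be axisymmetric about the unit spin vector ${\bf s}$, and symmetric under $\bar{\bf x}\to-\bar{\bf x}$, where $\bar{\bf x}={\bf x}-{\bf x}_1$. Its companion, body 2, is spherical and does not rotate. We drop terms that vanish as the sizes of the bodies go to zero.

An element of body 1 has acceleration ${\bf a}_1+\bar{\bf a}$, where $\bar{\bf a}=-\omega_{\rm s}^2[\bar{\bf x}-({\bf s}\cdot\bar{\bf x}){\bf s}]$ and $\omega_{\rm s}$ is the angular velocity. If $T$ is the rotational kinetic energy, then
\begin{equation}
\int_1\rho\,\bar x^j\bar a^k\,d^3x=-T(\delta^{jk}-s^js^k).
\label{moment}
\end{equation}
Euler's equation, $\rho\bar{\bf a}=\rho\nabla U_{\rm self}-\nabla p$, shows that the same integral equals $\Omega^{jk}+{\cal P}\delta^{jk}$, where
\[
\Omega^{jk}=-\frac12\int_1\!\int_1\frac{\rho\rho'N^jN^k}{R}\,d^3x\,d^3x',\qquad {\cal P}=\int_1 p\,d^3x .
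\]
The trace $\Omega$ of $\Omega^{jk}$ is the gravitational self-energy. We thus have the tensor virial relation
\begin{equation}
\Omega^{jk}=T\,s^js^k-(T+{\cal P})\,\delta^{jk}.
\label{virial}
\end{equation}
The anisotropy of the self-energy is fixed by $T$, whatever the equation of state.

Consider first the force of the star on itself, $\int_1\rho\nabla\delta U\,d^3x$, while it falls with ${\bf a}_1={\bf g}$ in the field of the companion. In ${\cal B}$ we use $\partial_j({\bf a}'\cdot{\bf N})=(\delta^{jk}-N^jN^k)a'^k/R$. In $\Phi_2$ we write $U'=U'_{\rm self}+{\rm const}+{\bf g}\cdot\bar{\bf x}'$. Every integrand that does not contain ${\bf g}$ is odd under reflection and drops out, leaving
\begin{eqnarray}
F^j&=&\int_1\!\int_1\rho\rho'\left[\frac{\zeta_1}{2}\,\frac{(\delta^{jk}-N^jN^k)g^k}{R}-\zeta_2\,\frac{({\bf g}\cdot\bar{\bf x}')N^j}{R^2}\right]d^3x\,d^3x'\nonumber\\
&=&\left[(\zeta_1-\zeta_2)\,\Omega^{jk}-\zeta_1\Omega\,\delta^{jk}\right]g^k .
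\label{self}
\end{eqnarray}
In the $\zeta_2$ term we symmetrized in ${\bf x}$ and ${\bf x}'$, which replaces $\bar{\bf x}'$ by $-R{\bf N}/2$. For a spherical body, Eq.~(\ref{self}) becomes $-(\tfrac23\zeta_1+\tfrac13\zeta_2)\Omega\,{\bf g}$, in agreement with Eq.~(\ref{etaN}). The torque associated with these ${\bf g}$ terms has an odd integrand and vanishes.

Next consider the field of the star at a distant point ${\bf x}_1+r\,\hat{\bf r}$. There ${\bf N}\approx\hat{\bf r}-[\bar{\bf x}'-(\hat{\bf r}\cdot\bar{\bf x}')\hat{\bf r}]/r$, so that by Eq.~(\ref{moment})
\begin{equation}
{\cal B}=m_1\,{\bf a}_1\cdot\hat{\bf r}+\frac{T}{r}\left[1+({\bf s}\cdot\hat{\bf r})^2\right].
\label{Bext}
\end{equation}
At this order $\Phi_2$, $\Phi_3$ and $\Phi_4$ are independent of direction.

Equations~(\ref{self}) and~(\ref{Bext}) describe anisotropies in the inertial mass and in the active gravitational mass. They agree with the general mass tensors of TEGP~6.2. The only other parameters in the anisotropic parts of those tensors are $\alpha_2$ and $\xi$. Both are below $10^{-8}$, and we neglect them.

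\subsection{The two-body problem}

Write ${\bf x}_1-{\bf x}_2=r{\bf n}$, $m=m_1+m_2$ and $q=m_2/m_1$. The first term in Eq.~(\ref{Bext}) has gradient $m_1[{\bf a}_1-({\bf a}_1\cdot\hat{\bf r})\hat{\bf r}]/r$. This vanishes at the companion, because ${\bf a}_1$ points along the line of centers. The same holds with the bodies exchanged. In a binary of non-rotating stars, then, $\zeta_1$ merely rescales the masses, and cannot be seen.

With ${\bf g}=-m_2{\bf n}/r^2$, Eqs.~(\ref{dU}) and (\ref{virial})--(\ref{Bext}) give
\begin{eqnarray}
\delta{\bf a}_1&=&-(\zeta_1-\zeta_2)\,\frac{qT}{r^2}\,({\bf s}\cdot{\bf n})\,{\bf s},\nonumber\\
\delta{\bf a}_2&=&-\zeta_1\frac{T}{r^2}\left[({\bf s}\cdot{\bf n})\,{\bf s}-\tfrac32({\bf s}\cdot{\bf n})^2\,{\bf n}\right].
\label{a12}
\end{eqnarray}
We have left out central terms proportional to $1/r^2$ and $1/r^3$ with constant coefficients, which cause no secular change of eccentricity or inclination. The perturbation of the relative acceleration is
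\begin{equation}
\delta{\bf a}=\frac{T}{r^2}\left[\kappa\,({\bf s}\cdot{\bf n})\,{\bf s}-\tfrac32\zeta_1({\bf s}\cdot{\bf n})^2\,{\bf n}\right],\qquad
\kappa\equiv(1-q)\,\zeta_1+q\,\zeta_2 .
\label{rel}
\end{equation}
The first term exerts a torque on the orbit, with no matching torque on the spin. Angular momentum is not conserved.

Relative to the Newtonian force, Eq.~(\ref{rel}) is of order $\kappa T/m$. For the pulsar discussed below $T/m\sim10^{-3}$, whereas ordinary post-Newtonian terms are of order $m/r\sim5\times10^{-8}$. This large ratio is the source of the sensitivity of the test.

\section{Secular effects on a binary orbit}
\label{secular}

Let the unperturbed orbit have semi-major axis $a$, eccentricity $e$, mean motion $n_{\rm b}$ and true anomaly $f$, and put $j=(1-e^2)^{1/2}$. The unit vector ${\bf P}$ points to periastron, ${\bf L}$ is the orbit normal, and ${\bf Q}={\bf L}\times{\bf P}$. The components of ${\bf s}$ in this basis are $s_P$, $s_Q$ and $s_L$. With $h=n_{\rm b}a^2j$,
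\begin{equation}
r=\frac{aj^2}{1+e\cos f},\qquad dt=\frac{r^2}{h}\,df,\qquad
{\bf v}=\frac{m}{h}\left(\frac{d{\bf n}}{df}+e\,{\bf Q}\right).
\end{equation}

The work done in one orbit is $h^{-1}\oint r^2\delta{\bf a}\cdot{\bf v}\,df$. Since $r^2\delta{\bf a}$ is odd in ${\bf n}$, the $e{\bf Q}$ term integrates to zero. What remains is proportional to $\oint({\bf s}\cdot{\bf n})\,d({\bf s}\cdot{\bf n})=0$. Hence $a$ has no secular change.

The same parity argument shows that each acceleration in Eq.~(\ref{a12}) averages to zero. These forces add only a uniform drift and a periodic wobble to the motion of the center of mass. The secular changes seen in the pulsar's own orbit are therefore those of the relative orbit.

The angular momentum per unit reduced mass, ${\bf h}=h{\bf L}$, obeys $\dot{\bf h}=\kappa T\,({\bf s}\cdot{\bf n})\,{\bf n}\times{\bf s}/r$. To average this we use
\[
\oint\frac{\cos^2\!f\,df}{1+e\cos f}=\frac{2\pi}{j(1+j)},\qquad
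\oint\frac{\sin^2\!f\,df}{1+e\cos f}=\frac{2\pi}{1+j},
\]
which give the time average $\langle n^kn^l/r\rangle=(P^kP^l+jQ^kQ^l)/[a(1+j)]$. Then
\begin{equation}
\langle\dot{\bf h}\rangle=\frac{\Gamma\,n_{\rm b}a^2}{1+j}\,(s_P{\bf P}+j\,s_Q{\bf Q})\times{\bf s},\qquad
\Gamma\equiv\kappa\,\frac{T}{m}\,n_{\rm b}.
\label{hdot}
\end{equation}
Splitting this along and across ${\bf L}$, with $a$ constant, we find
\begin{equation}
\frac{dj}{dt}=\Gamma\,\frac{1-j}{1+j}\,s_Ps_Q,\qquad
\frac{d{\bf L}}{dt}=\frac{\Gamma s_L}{j(1+j)}\,(j\,s_Q{\bf P}-s_P{\bf Q}).
\end{equation}
The line of sight is ${\bf K}=\sin i\,(\sin\omega\,{\bf P}+\cos\omega\,{\bf Q})+\cos i\,{\bf L}$, where $i$ is the inclination and $\omega$ the longitude of periastron. From $e\dot e=-j\,dj/dt$ and $\cos i={\bf K}\cdot{\bf L}$ we obtain
\begin{eqnarray}
\frac{de}{dt}&=&-\Gamma\,\frac{e\,j}{(1+j)^2}\,s_Ps_Q ,\label{edot}\\
\frac{di}{dt}&=&\Gamma\,\frac{s_L\,(s_P\cos\omega-j\,s_Q\sin\omega)}{j(1+j)} .\label{idot}
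\end{eqnarray}
The second rate is observed through the projected semi-major axis $x$ of the pulsar's orbit, since $\dot x/x=\cot i\;di/dt$.

Neither rate involves $\beta$, $\gamma$, $\alpha_1$, $\zeta_3$ or $\zeta_4$. Both vanish if the spin is normal to the orbit, as it is expected to be in most millisecond-pulsar binaries. In double neutron stars the spins are tilted, but they are slow, and $q\approx1$ removes $\zeta_1$ from $\kappa$ almost completely. A useful system needs a fast spin, unequal masses, an eccentric orbit, and no reason for alignment.

\section{A test with PSR J1903+0327}
\label{test}

\subsection{The system}

PSR J1903+0327 meets all four conditions. It is a 2.15~ms pulsar in an eccentric 95-day orbit with a main-sequence star~\cite{Champion}. Freire et al.~\cite{Freire11} showed that this star is very unlikely to be the one that spun the pulsar up, and argued that the system is the remnant of a triple. Table~\ref{data} lists the results of their three years of timing that we need.

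\begin{table}[t]
\caption{Parameters of PSR J1903+0327, from the {\sc tempo} solution of Ref.~\cite{Freire11}. Parentheses enclose $1\sigma$ errors in the final digits. The masses and the inclination come from the Shapiro delay. Ref.~\cite{Freire11} quotes $\dot e$ as a limit, apart from the main fit.}
\label{data}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ll}
\hline\hline
Parameter & Symbol & Value\\
\hline\hline
Spin frequency & $\omega_{\rm s}/2\pi$ & $465.135$ Hz\\
Orbital period & $2\pi/n_{\rm b}$ & $95.174$ days\\
Projected semi-major axis & $x$ & $105.593$ s\\
Eccentricity & $e$ & $0.436678$\\
Longitude of periastron & $\omega$ & $141.653^\circ$\\
Inclination & $|\cot i|$ & $0.221(8)$\\
Total mass & $m$ & $2.70(11)\,M_\odot$\\
Mass ratio & $1/q$ & $1.62(3)$\\
Proper motion & $\mu$ & $5.60(11)\ {\rm mas\,yr^{-1}}$\\
Derivative of $x$ & $\dot x$ & $20(3)\times10^{-15}$\\
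Derivative of $e$ & $\dot e$ & $1.4(6)\times10^{-16}\ {\rm s^{-1}}$\\
\hline\hline
\end{tabular}
\end{table}

For the moment of inertia we take $I=1.6\times10^{45}\ {\rm g\,cm^2}$. This is the value given by the fit of Lattimer and Schutz~\cite{LS} for $m_1=1.67\,M_\odot$ and a radius of 11~km. A larger radius would tighten our bound. Then $T/mc^2=I\omega_{\rm s}^2/2mc^2=1.42\times10^{-3}$, $n_{\rm b}=7.64\times10^{-7}\ {\rm s^{-1}}$, and $\kappa=0.383\,(\zeta_1+1.6\,\zeta_2)$, so that
\begin{equation}
\Gamma=4.14\times10^{-10}\,(\zeta_1+1.6\,\zeta_2)\ {\rm s^{-1}} .
\label{Gamma}
\end{equation}

Write ${\bf s}=\sin\delta\,(\cos\psi\,{\bf P}+\sin\psi\,{\bf Q})+\cos\delta\,{\bf L}$, where $\delta$ is the misalignment angle. With $j=0.8996$, Eqs.~(\ref{edot}) and~(\ref{idot}) become $\dot e=-0.109\,\Gamma\Theta_1$ and $di/dt=-0.563\,\Gamma\Theta_2$, where
\begin{equation}
\Theta_1=\tfrac12\sin^2\!\delta\,\sin2\psi,\qquad
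\Theta_2=\tfrac12\sin2\delta\,\cos(\psi-\psi_0),
\label{Theta}
\end{equation}
and $\psi_0=\arctan(-j\tan\omega)=35.4^\circ$.

We scale the two measurements by these coefficients:
\begin{eqnarray}
Y_1&\equiv&\frac{\dot e}{0.109}=(1.29\pm0.55)\times10^{-15}\ {\rm s^{-1}},\nonumber\\
Y_2&\equiv&\frac{\dot x}{0.563\,x\,|\cot i|}=(1.52\pm0.23)\times10^{-15}\ {\rm s^{-1}}.
\label{Y}
\end{eqnarray}
Up to signs that will not matter, $Y_k=\Gamma\Theta_k+N_k$. The term $N_1$ is the measurement error. The term $N_2$ contains, besides the measurement error, the apparent change of inclination caused by proper motion~\cite{Kopeikin}. That contribution is $(\mu/0.563)\sin\phi=1.53\times10^{-15}\sin\phi\ {\rm s^{-1}}$, where $\phi$ is the unknown angle on the sky between the proper motion and the line of nodes. It can account for all of $Y_2$. We do not regard the $2.3\sigma$ value of $Y_1$ as a detection.

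\subsection{Bounds for a given misalignment}
\label{given}

The spin direction has not been measured. However, it is hard for $\Theta_1$ and $\Theta_2$ to be small together. At fixed $\delta$, define
\begin{equation}
\theta_1=\tfrac12\arcsin\frac{2b_1}{\sin^2\!\delta},\qquad
\theta_2=\arcsin\frac{2b_2}{|\sin2\delta|},
\label{arcs}
\end{equation}
where an arcsine is set to $90^\circ$ if its argument exceeds one. The condition $|\Theta_1|\le b_1$ puts $\psi$ within $\theta_1$ of a multiple of $90^\circ$. The condition $|\Theta_2|\le b_2$ puts $\psi$ within $\theta_2$ of $\psi_0\pm90^\circ$. The two cannot both hold if $\theta_1+\theta_2<\psi_0$.

Take $b_1=b_2=0.09$. Then $\theta_1+\theta_2$ is $35.0^\circ$ at $\delta=30^\circ$ and $34.1^\circ$ at $\delta=79^\circ$, and it is convex in between. Throughout this range, and the supplementary one, at least one $|\Theta_k|$ exceeds $0.09$. Allowing $3\sigma$ errors and the least favorable $\phi$, Eq.~(\ref{Y}) gives $|\Gamma\Theta_k|\le3.74\times10^{-15}\ {\rm s^{-1}}$ for both $k$. Therefore
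\begin{equation}
|\zeta_1+1.6\,\zeta_2|<1.1\times10^{-4}\qquad{\rm for}\quad30^\circ\le\delta\le79^\circ .
\label{det}
\end{equation}
This statement assumes nothing about $\psi$ or $\phi$.

\subsection{The bound for a random spin direction}
\label{random}

For a bound that covers all $\delta$, we treat the unknown angles statistically, as is done in other pulsar tests~\cite{DS,BellDamour}. The angle $\phi$ is uniformly distributed. So is $\psi$, which relativistic precession carries through a full turn in about $2\times10^6$ years, a thousandth of the pulsar's characteristic age. Our one real assumption is that $\cos\delta$ is also uniform.

We use the statistic $\max(|Y_1|,|Y_2|)$, whose observed value is $Y=1.52\times10^{-15}\ {\rm s^{-1}}$. Let $p(\Gamma)$ be the probability of a value this small or smaller. A given $\Gamma$ is excluded at 95 percent confidence if $p<0.05$. No prior distribution for $\zeta_1$ enters.

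The $N_k$ are symmetric about zero, and we take them to be independent. For a symmetric variable $N$ and any number $t$, the probability that $|t+N|\le Y$ is at most the probability that $|t|\le Y+N$. Hence
\begin{equation}
p\le\langle F(b_1,b_2)\rangle,\qquad b_k=\frac{Y+N_k}{|\Gamma|},
\label{p}
\end{equation}
where the average is over the $N_k$, and $F$ is the fraction of the unit sphere on which $|\Theta_1|\le b_1$ and $|\Theta_2|\le b_2$. The right-hand side decreases as $|\Gamma|$ grows. For positive arguments,
\begin{equation}
F=\frac1\pi\int_0^{\pi/2}\ell(\delta)\sin\delta\,d\delta ,
\label{Fexact}
\end{equation}
where $\ell$ is the length of overlap, for $0\le\psi<\pi$, of the two sets of arcs defined by Eq.~(\ref{arcs}).

For small $b_2$ the area is easily found. Let $s_\parallel=\sin\delta\cos(\psi-\psi_0)$ and $s_\perp=\sin\delta\sin(\psi-\psi_0)$, so that $\Theta_2=s_Ls_\parallel$. The set $|\Theta_2|\le b_2$ consists of two thin strips along great circles.
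\begin{enumerate}
\item Along $s_\parallel=0$, the strip has half-width $b_2/|s_L|$ and length element $ds_\perp/|s_L|$, and $|\Theta_1|=\tfrac12s_\perp^2\sin2\psi_0$. Counting both signs of $s_L$, the allowed area is $8b_2\,{\rm artanh}\sqrt{2b_1/\sin2\psi_0}$.
\item Along $s_L=0$, the strip has half-width $b_2/|s_\parallel|$. The condition on $\Theta_1$ selects four arcs of length close to $2b_1$. Two lie at $|s_\parallel|=\cos\psi_0$ and two at $|s_\parallel|=\sin\psi_0$, so the area is $8b_1b_2(\sec\psi_0+\csc\psi_0)$.
\end{enumerate}
Dividing by $4\pi$, we have
\begin{equation}
F\approx b_2\,H(b_1),\qquad
H(b_1)=\frac2\pi\left[{\rm artanh}\sqrt{2.117\,b_1}+2.952\,b_1\right].
\label{Fapprox}
\end{equation}
The corrections are of second order in the $b_k$. Quadrature of Eq.~(\ref{Fexact}) at $b_1=0.08$ gives $F=0.035$ for $b_2=0.08$ and $F=0.074$ for $b_2=0.16$. These exceed Eq.~(\ref{Fapprox}) by 2 and 7 percent.

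Both $b_k$ have mean $b=Y/|\Gamma|$. The variable $b_1$ has standard deviation $0.36\,b$, and $b_2$ ranges from about zero to about $2b$. Over the relevant range $H$ is nearly linear: it equals $0.22$, $0.43$ and $0.62$ at $b_1=0.03$, $0.08$ and $0.13$. The average in Eq.~(\ref{p}) is therefore $b\,H(b)$, plus a correction of about 5 percent.

Now let $|\zeta_1+1.6\,\zeta_2|=5\times10^{-5}$. Equation~(\ref{Gamma}) gives $|\Gamma|=2.07\times10^{-14}\ {\rm s^{-1}}$, so $b=0.073$, $H=0.40$, and $p\lesssim0.031$. We conclude that
\begin{equation}
|\zeta_1+1.6\,\zeta_2|<5\times10^{-5}\qquad(95\ {\rm percent\ confidence}).
\label{main}
\end{equation}
The value $p=0.05$ is not reached until $b\approx0.095$, so Eq.~(\ref{main}) has a margin of about 30 percent. This covers the errors of 3 to 4 percent in each of $\cot i$, $1-q$ and $m$.

A nearly coplanar progenitor triple might have left $\delta$ smaller than isotropy suggests. If $\delta$ is held fixed and only $Y_2$ is used, then $p\le\langle2\theta_2/\pi\rangle\approx4b/(\pi|\sin2\delta|)$, which gives
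\begin{equation}
|\zeta_1+1.6\,\zeta_2|\lesssim\frac{1\times10^{-4}}{|\sin2\delta|}.
\label{fixed}
\end{equation}
Even a tilt of $10^\circ$ would improve on the indirect bounds.

\subsection{Other contributions}
\label{other}

{\bf General relativity and the companion.} The ordinary post-Newtonian terms advance the periastron, but cause no secular change in $e$ or $i$. Frame dragging by the pulsar tilts the orbit at no more than a few times $10^{-18}\ {\rm s^{-1}}$. The spin of the companion contributes to $\dot x$ at about a tenth of the measurement error~\cite{Freire11}.

{\bf The other PPN parameters.} Let $w\lesssim550\ {\rm km\,s^{-1}}$ be the speed of the system relative to the cosmic background radiation. The parameter $\alpha_1$ produces rates of order $\alpha_1n_{\rm b}^2aw/c^2\lesssim10^{-17}\ {\rm s^{-1}}$, and $\alpha_2$ and $\xi$ produce far less.

The only contribution that needs attention comes from $\alpha_3$. It gives the pulsar a self-acceleration $A\le\tfrac13|\alpha_3\Omega/m_1c^2|\,w\,\omega_{\rm s}$~\cite{BellDamour}. For $|\alpha_3|<4\times10^{-20}$ and $|\Omega|/m_1c^2=0.15$, this is $A\le3.2\times10^{-12}\ {\rm m\,s^{-2}}$. A constant acceleration gives
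\[
|\dot e|\le\frac{3jA}{2n_{\rm b}a}\approx7\times10^{-17}\ {\rm s^{-1}},\qquad
\left|\frac{di}{dt}\right|\le\frac{3eA}{2jn_{\rm b}a}\approx4\times10^{-17}\ {\rm s^{-1}} .
\]
At worst these enlarge $b_1$ by $0.4\,b$ and $b_2$ by $0.04\,b$. That raises $p$ to about $0.04$, and Eq.~(\ref{main}) still holds.

{\bf The timing model.} The published fit does not include the periodic part of Eq.~(\ref{a12}). For small $e$, its first harmonic is absorbed in the Keplerian parameters. We estimate the third harmonic to be of order $\zeta_1(T/mc^2)\,x\sin^2\!\delta/24$, a few tenths of a microsecond at our limit. It does not grow with time, but it could bias the Shapiro delay, from which we took the masses and the inclination.

The data show no such bias. The Shapiro delay gives $m_1=1.67\pm0.08\,M_\odot$, while including the periastron advance gives $1.667\,M_\odot$, and optical spectroscopy gives $1/q=1.55\pm0.20$~\cite{Freire11}. We have also had to neglect any correlation between the errors in $\dot x$ and $\dot e$. A fit of Eq.~(\ref{a12}) to the arrival times would remove both approximations.

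{\bf Strong internal gravity.} Our derivation is post-Newtonian, and a neutron star is not. The quantity actually measured is the coefficient $\kappa$ of Eq.~(\ref{rel}), which in a given theory may receive corrections of relative order $\Omega/m_1c^2$. The pulsar bounds on $\xi$, $\alpha_1$, $\alpha_2$, $\alpha_3$ and $\zeta_2$ carry the same qualification. Following Ref.~\cite{Will14}, we identify such strong-field parameters with their PPN counterparts.

\section{Limits on the PPN parameters}
\label{limits}

We now combine Eq.~(\ref{main}) with earlier results, adding the individual limits linearly. With $|\zeta_2|<1.3\times10^{-5}$~\cite{Miao},
\begin{equation}
|\zeta_1|<7\times10^{-5}.
\label{zeta1}
\end{equation}
(Ref.~\cite{Miao} assumes a prior flat in $\log|\zeta_2|$. The older bound $4\times10^{-5}$~\cite{Will92} would give $1.1\times10^{-4}$.) The relation $6\zeta_4=3\alpha_3+2\zeta_1-3\zeta_3$ then yields $|\zeta_4|<2.4\times10^{-5}$.

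Equation~(\ref{etaN}) is no longer needed to determine $\zeta_1$, so it can be used for $\beta$ even in theories without conservation laws. In the triple system, the fractional difference in acceleration between the pulsar and its inner companion is $(0.5\pm1.8)\times10^{-6}$ at 95 percent confidence~\cite{Voisin}. With $|\Omega|/m_1c^2\gtrsim0.1$, this is the bound $|\eta_{\rm N}|\lesssim2.3\times10^{-5}$ quoted in Sec.~\ref{S1}. Taking the Cassini result at $2\sigma$, and $|\alpha_1|<4\times10^{-5}$, we get
\begin{equation}
|\beta-1|\le\tfrac14\left(|\eta_{\rm N}|+|\gamma-1|+|\alpha_1|+\tfrac23|\zeta_1|+\tfrac13|\zeta_2|\right)<5\times10^{-5}.
\label{beta}
\end{equation}
Table~\ref{ppn} collects the results.

\begin{table}[t]
\caption{Limits on the PPN parameters, with no conservation law assumed. The entries in bold rest on Eq.~(\ref{main}). For $\gamma$ and $\beta$, Ref.~\cite{Will14} lists $1\sigma$ errors, whereas the third column gives limits at about 95 percent confidence.}
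\label{ppn}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccl}
\hline\hline
Parameter & Ref.~\cite{Will14} & Limit adopted here & Origin\\
\hline\hline
$\gamma-1$ & $2.3\times10^{-5}$ & $7\times10^{-5}$ & Ref.~\cite{Cassini}, at $2\sigma$\\
$\beta-1$ & $8\times10^{-5}$ & $\mathbf{5\times10^{-5}}$ & Eq.~(\ref{beta})\\
$\xi$ & $4\times10^{-9}$ & $4\times10^{-9}$ & Ref.~\cite{Will14}\\
$\alpha_1$ & $4\times10^{-5}$ & $4\times10^{-5}$ & Ref.~\cite{Will14}\\
$\alpha_2$ & $2\times10^{-9}$ & $2\times10^{-9}$ & Ref.~\cite{Will14}\\
$\alpha_3$ & $4\times10^{-20}$ & $4\times10^{-20}$ & Ref.~\cite{Will14}\\
$\zeta_1$ & $2\times10^{-2}$ & $\mathbf{7\times10^{-5}}$ & Eq.~(\ref{zeta1})\\
$\zeta_2$ & $4\times10^{-5}$ & $1.3\times10^{-5}$ & Ref.~\cite{Miao}\\
$\zeta_3$ & $10^{-8}$ & $10^{-8}$ & Ref.~\cite{Will14}\\
$\zeta_4$ & --- & $\mathbf{2.4\times10^{-5}}$ & from $\zeta_1$, $\zeta_3$, $\alpha_3$\\
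\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{S5}

The parameter $\zeta_1$ cannot be seen in a binary of non-rotating stars, but it acts strongly on the orbit of a tilted millisecond pulsar. The stability of the orbit of PSR J1903+0327 gives $|\zeta_1|<7\times10^{-5}$. This is about 300 times below the limit of Ref.~\cite{Will14}, 14 times below that of Ref.~\cite{ShaoWex16}, and about 9 times below the updated indirect limit worked out in Sec.~\ref{S1}. The conservation-law parameters are now constrained at least as tightly as $\gamma$, and general relativity passes the test.

The weak point is the unmeasured spin direction. Equations~(\ref{det}) and~(\ref{fixed}) show how the bound depends on it, and if the spin were exactly normal to the orbit there would be no bound at all. A polarimetric measurement of the tilt would address this. Longer timing would help as well, since the errors in Table~\ref{data} come from only three years of data.

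Other systems could extend the test. PSR J1807$-$2459B acquired its companion in an exchange encounter and has been timed for 26 years~\cite{Carleo}. Its masses make it sensitive to $0.11\,\zeta_1+0.89\,\zeta_2$, so it would help to separate the two parameters. A 3~ms pulsar in a 1.5-day orbit with a light white dwarf has $\Gamma\approx4\times10^{-8}\,\zeta_1\ {\rm s^{-1}}$, a hundred times the value in Eq.~(\ref{Gamma}). A tilt of several degrees has been reported for one pulsar with a white-dwarf companion, in a wider orbit~\cite{Serylak}. If a similar tilt were established in such a close system, a measurement of $di/dt$ to $10^{-15}\ {\rm s^{-1}}$ would probe $\zeta_1$ at one part in a million.

\end{document}
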